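\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\begin{document}
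\title[Exponential Gauss--Manin connections]{Finiteness of exponential
Gauss--Manin connections over curves with given exponential factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We fix a smooth connected affine complex curve $Y$, its compactification
$\bar Y=Y\cup S$, and for each $p\in\bar Y$ a rational function $z=z_p$
which is a local parameter at $p$. Let $X$ be a smooth variety with
morphisms $f:X\to Y$ and $h:X\to\A^1$. Over a dense open subset of $Y$
$$
H^k(X/Y,h)=R^kf_*(\Omega^\bullet_{X/Y},\,d-dh\wedge)
$$
is a vector bundle with a connection, the exponential Gauss--Manin
connection. Its solutions are the integrals $\int e^{-h}\omega$, and in
general its singularities are irregular.

Near $s\in S$ the solutions of an algebraic connection on $Y$ grow like
$e^{-\varphi}$, for finitely many
$$
\varphi\in\sP=\bigcup_{N\geq1}z^{-1/N}\C[z^{-1/N}],
$$
called the exponential factors at $s$. We fix finite sets
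$\Phi_s\subset\sP$, stable under continuation around $s$. A connection on
$Y$ is \emph{of type $\Phi$} if for all $s$ its exponential factors at $s$
lie in $\Phi_s$.

For $h=0$, Deligne \cite{De3} proved that only finitely many semisimple
local systems of given rank on $Y$ come from the cohomology of families of
varieties, extending an argument of Faltings \cite{Fa} for abelian
varieties. Over finite fields he proved a finiteness theorem which allows
bounded wild ramification (see \cite{EK}), and so covers families of
exponential sums. This leaves the question whether the complex theorem
extends to irregular singularities, that is, to families of exponential
integrals. Bounding the monodromy is not enough, since on $Y=\A^1$, for
example, all the information lies in the Stokes matrices. We answer the
question for curves.

\begin{theorem}\label{main}
Given $Y$, $\Phi$ and $r$, consider the connections on $Y$ of type $\Phi$
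and of rank at most $r$ which are isomorphic, over a dense open subset, to
some $H^k(X/Y,h)$. Their semisimplifications form a finite set of
isomorphism classes.
\end{theorem}

No bound is imposed on $k$, on the dimension of $X$, on the degree of $h$,
or on the number and position of the points of $Y$ where $(X,h)$
degenerates.

The proof only uses Hodge theory, and it gives more. Call an irreducible
complex local system on a smooth variety \emph{integral of degree $\leq d$}
if it is a direct summand of the complexification of a polarizable
$\Z$-variation of Hodge structures, and if it has at most $d$ conjugates
under ${\rm Aut}(\C)$. We use the same words for its intermediate extension
and for the corresponding simple regular holonomic $\sD$-module. For a
regular holonomic module $\sN$ on $Y\times\A^1$, with coordinate $t$ on
$\A^1$, put
$$
E(\sN)={\rm Coker}\big(\partial_t-1:\sN\otimes\C(Y)\to\sN\otimes\C(Y)\big).
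$$
This is a connection over $\C(Y)$.

\begin{theorem}\label{hodge}
Given $Y$, $\Phi$, $r$ and $d$, consider the connections $M$ on $Y$ of type
$\Phi$ and of rank at most $r$ whose generic fibre is some $E(\sN)$, where
each composition factor $\sN'$ of $\sN$ with $E(\sN')\neq0$ is integral of
degree $\leq d$. Their semisimplifications form a finite set of isomorphism
classes.
\end{theorem}

For Laplace transforms of variations of Hodge structures on a fixed
punctured line, this follows directly from \cite{De3}. In general the
variation lives on the complement of a curve $\Sigma\subset Y\times\A^1$ of
critical values, and $\Sigma$ is not given. We show in Section
\ref{rigidity} that, up to translation in $t$, there are only finitely many
possibilities for each component of $\Sigma$. The components can still move
away from each other. In Section \ref{finite} we show that this forces $M$
to be an extension of smaller connections, each one determined by the
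monodromy on a fixed open subset of $Y\times\C$. There the argument of
Faltings and Deligne applies.

Describing exponential integrals by sheaves on $\A^1$ without cohomology is
a standard device (\cite{KKP}, \cite{KS}, \cite{FJ}). The computation of
Stokes data by Laplace integrals in Section \ref{stokes} goes back to
\cite{BJL}, and the exponential factors of $E(\sN)$ were determined in
\cite{Ro}. We include proofs in the form needed here.

We know of no earlier answer to the question above, although we cannot
point to a formal statement of it as a conjecture. We do not settle the
harder problem in which the exponential factors are allowed to collide, as
they do in the classification program of Cecotti and Vafa \cite{CV} (see
Section \ref{examples}).

\section{Reduction to clean local systems}\label{reduction}

We pass from regular holonomic modules to perverse sheaves by the solution
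functor. Let $Q$ be a perverse sheaf on $\A^1$, and let $D$ be a closed disc
with no singular point of $Q$ on its boundary. We write $T_D$ for the
monodromy along $\partial D$, and we put
\begin{align*}
\nu_D(Q)&=\text{total dimension of the vanishing cycles at the points of }D,\\
\nu'_D(Q)&=\text{number of eigenvalues $\neq1$ of $T_D$, with multiplicity}.
\end{align*}
If $D$ contains all singular points we write $T_\infty$ and $\nu(Q)$. The
Euler characteristic of $Q$ is $\nu(Q)-\rank(Q)$. We will use the following
facts (see \cite{Ma}, \cite{Ka1}).

\begin{theorem}\label{exact}
The functor $E$ is exact on regular holonomic modules. The rank of $E(\sN)$
is $\nu(Q)$, where $Q$ is the perverse sheaf of $\sN$ on a general line
$\{y\}\times\A^1$. Convolution in the variable $t$ is carried by $E$ to the
tensor product.
\end{theorem}

Both $\nu_D$ and $\nu'_D$ are additive in exact sequences, and
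$\nu'_D\leq\nu_D$. It suffices to check the inequality for $Q=j_*\LL[1]$.
Then $T_D$ is a product of local monodromies $T_i$, and
$\nu_D=\sum\rank(1-T_i)$.

We call $Q$ \emph{clean} if $\nu'_D(Q)=\nu_D(Q)$ for all $D$, and if
$1-T_\infty$ is invertible. In this case $\nu(Q)=\rank(Q)$, and all
subquotients of $Q$ are clean.

For a root of unity $\chi\neq1$ let $\sK_\chi$ be the rank one local system
on $\C^*$ with monodromy $\chi$, extended by zero. The convolution with
compact supports $Q'=Q*\sK_\chi[1]$ is again perverse
(\cite{Ka2}, Chapter 2).

\begin{lemma}\label{convolution}
If $\chi\lambda\neq1$ for all eigenvalues $\lambda$ of all the monodromies
$T_D$ of $Q$, then $Q'$ is clean.
\end{lemma}

\begin{proof}
Let $n=\rank(Q)$, and assume that $D$ is centred at $0$. Up to a shift, the
stalk of $Q'$ at $x\in\partial D$ is
$R\Gamma_c(\C,Q\otimes\sK_\chi(x-t))$. Cut the $t$-plane into a thin open
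annulus around $\partial D$, the disc inside and the region outside, and
let $x$ run around $\partial D$. The disc contributes the eigenvalue $\chi$
with virtual multiplicity $\nu_D(Q)-n$. Substituting $t=xt'$, one sees that
the annulus contributes the $n$ eigenvalues of $\chi T_D$. The outer region
only contributes the eigenvalue $1$, and nothing at all if it contains no
singular point.

So $\nu'_D(Q')=\nu_D(Q)$, the rank of $Q'$ is $\nu(Q)$, and its monodromy at
infinity has no eigenvalue $1$. By the K\"unneth formula $Q'$ has Euler
characteristic zero, hence $\nu(Q')=\nu(Q)$. The inequalities
$\nu_D(Q')\geq\nu'_D(Q')=\nu_D(Q)$ for small discs around the singular points
must therefore be equalities. Summing them gives the equality for all $D$.
\end{proof}

Let $\LL$ be an irreducible local system of rank $n$ on a dense Zariski open
subset of $Y\times\A^1$, and let $\sN$ be the simple regular holonomic module
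with solutions $\LL$. We write $E(\LL)=E(\sN)$. The \emph{singular curve}
$\Sigma\subset Y\times\A^1$ is the union of those irreducible curves,
dominating $Y$, around which $\LL$ has non-trivial monodromy. Let
$U\subset Y$ be the open set over which $\Sigma$ is finite and \'etale and
$\LL$ has no further singularities.

We fix a small open disc $\Delta$, relatively compact in $Y$, and we call
$\LL$ \emph{clean} if $j_*\LL_y[1]$ is clean for some $y\in U\cap\Delta$.
For $y\in U$ let $t_i$ be the points of $\Sigma_y$, with local monodromies
$T_i$, and put $n_i=\rank(1-T_i)>0$. If $\LL$ is clean, then
\begin{equation}\label{okubo}
\sum_i n_i=n\quad\text{and}\quad 1-T_\infty\text{ is invertible,}
\quad\text{for all }y\in U.
\end{equation}

\begin{proposition}\label{reduce}
In order to prove \ref{main} and \ref{hodge}, it suffices to prove
\ref{hodge} for the connections $E(\LL)$ with $\LL$ clean and integral of
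degree $\leq d$.
\end{proposition}

\begin{proof}
Direct images and exterior products preserve mixed Hodge modules \cite{Sa},
and they preserve $\Z$-structures. So every complex composition factor of a
perverse sheaf obtained by these operations from polarizable
$\Z$-variations is the intermediate extension of a summand of a polarizable
$\Z$-variation. Only the number of conjugates has to be bounded.

By the exactness of $E$, the generic fibre of $H^k(X/Y,h)$ is $E(\sN)$ for a
cohomology module $\sN$ of $(f,h)_+\sO_X$. The perverse sheaf of $\sN$ is
defined over $\Q$. It has at most $r$ composition factors with $E\neq0$, and
by the rank formula in \ref{exact} they are permuted by ${\rm Aut}(\C)$.
Hence \ref{main} follows from \ref{hodge} with $d=r$.

Subquotients of the generic fibre of a connection of type $\Phi$ extend to
connections of type $\Phi$ on $Y$. So in \ref{hodge} we may assume that $\sN$
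is simple and $E(\sN)\neq0$. Its perverse sheaf $Q$ on a general vertical
line is semisimple. It has no constant summand, for otherwise it would be
constant, $\sN$ being simple. Thus its Euler characteristic is non-negative,
and $\rank(Q)\leq\nu(Q)\leq r$. There are at most $r$ singular points, and
the conjugacy class of $T_D$ only depends on the set of those lying in $D$.
So at most $r2^r$ eigenvalues $\lambda$ occur in \ref{convolution}.

Put $N=r2^r+2$. Choose $y\in\Delta$ general for $\sN$ and for the
composition factors of its convolutions with all the $\sK_\chi$, where
$\chi^N=1$ and $\chi\neq1$. One of these $\chi$ satisfies the assumption of
\ref{convolution} at $y$. By \ref{exact}, convolution with $\sK_\chi$ does
not change the isomorphism class of $E(\sN)$. The composition factors of the
convolution which have $E\neq0$ are clean over $y$. In particular they have
positive generic rank, and they are given by clean local systems. There are
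at most $r$ of them, so each has at most $dNr$ conjugates.
\end{proof}

\section{Splitting of the Stokes filtration}\label{stokes}

Let $M$ be a connection near $p\in\bar Y$, meromorphic at $p$, and let
$\Sol(M)$ be its local system of solutions. We regard the elements of $\sP$
as functions on the universal covering of a punctured disc, with
$\theta=\arg z\in\R$. We write $\varphi>_\theta\psi$ if the leading term of
$\varphi-\psi$ has positive real part in the direction $\theta$. On a finite
subset of $\sP$ this is a total order, except for $\theta$ in a discrete
set, the Stokes directions. For the other $\theta$ let
$\sS^\varphi_\theta$ be the space of solutions which are
$O(|z|^{-N}|e^{-\varphi}|)$, for some $N$, in a small sector around $\theta$.

\begin{theorem}[Hukuhara--Turrittin, Deligne--Malgrange; see \cite{Ma},
Chapter IV]\label{DM} \
\begin{enumerate}
\item[i)] If $q_1,\dots,q_n$ are the exponential factors of $M$ at $p$, with
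multiplicities, then $\dim\sS^\varphi_\theta=\#\{j;\ q_j\geq_\theta\varphi\}$.
The filtration $\sS_\theta$ is constant between consecutive Stokes
directions, and it induces the corresponding filtration for each subquotient
of $M$.
\item[ii)] A connection on $Y$ of type $\Phi$ is determined up to isomorphism
by its local system of solutions, together with the filtrations $\sS_\theta$
at the points of $S$.
\end{enumerate}
\end{theorem}

We will compute these filtrations for $E(\LL)$ from the monodromy of $\LL$.

\begin{lemma}\label{linear}
Let $T_1,\dots,T_m$ be automorphisms of a vector space $V$ such that
$1-T_1\cdots T_m$ is invertible and $\sum_c\rank(1-T_c)\leq\dim V$. Put
$L_c=\bigcap_{c'\neq c}\Ker(1-T_{c'})$. Then
$$
V=\bigoplus_cL_c\quad\text{and}\quad
\Ker(1-T_c)=\bigoplus_{c'\neq c}L_{c'}.
$$
The assumptions pass to each subquotient of $V$ for the action of the $T_c$,
and its decomposition is induced by the one of $V$.
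\end{lemma}

\begin{proof}
The endomorphisms
$$
\pi_c=(1-T_1\cdots T_m)^{-1}\,T_1\cdots T_{c-1}\,(1-T_c)
$$
add up to the identity, and their ranks add up to at most $\dim V$. So they
are the projectors of a direct sum decomposition, and
$\Ker\pi_c=\Ker(1-T_c)$. They are polynomials in the $T_c$, hence they act
on each subquotient.
\end{proof}

For the rest of this section $\LL$ is clean, of rank $n$. For $y\in U$ let
$\V_y$ be the space of sections of $\LL_y$ along the far end of the negative
real axis. These spaces form a local system $\V$ on $U$. If a connected open
set $O\subset\C$ contains that end, $H^0(O,j_*\LL_y)$ is a subspace of
$\V_y$. Given a small real number $\delta$, say $|\delta|<1/10$, put
$$
\ell(t)=\re(e^{i\delta}t)\quad\text{and}\quad
F^a_y=H^0(\{\ell<a\},j_*\LL_y)\subset\V_y\quad\text{for }a\in\R.
$$

Cover $\Sigma_y$ by discs or points $D_1,\dots,D_m$ such that, for some
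$v\in\C$ close to $1$, the strips $D_c+\R v$ are disjoint. Let $T_c$ be the
monodromy of the loop which comes from the left along the $c$-th strip and
goes around $D_c$. For a suitable numbering $T_\infty=T_1\cdots T_m$. The
sections invariant around all points of $\Sigma_y\cap D_c$ lie in
$\Ker(1-T_c)$, and they have codimension at most $\sum_{t_i\in D_c}n_i$. By
(\ref{okubo}) Lemma \ref{linear} applies, and it shows that these sections
fill up $\Ker(1-T_c)$. Therefore
\begin{equation}\label{split}
\begin{gathered}
\V_y=\bigoplus_cL_c,\qquad \dim L_c=\sum_{t_i\in D_c}n_i,\\
L_c=H^0\big(\C\setminus(D_c+\R_{\geq0}v),\,j_*\LL_y\big).
\end{gathered}
\end{equation}
If each $D_c$ lies in $\{\ell<a\}$ or in $\{\ell\geq a\}$, one also finds
\begin{equation}\label{splitF}
F^a_y=\bigcap_{D_c\subset\{\ell<a\}}\Ker(1-T_c)
=\bigoplus_{D_c\subset\{\ell\geq a\}}L_c.
\end{equation}

\begin{lemma}\label{laplace}
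Let $\gamma$ be the boundary of $D+\R_{\geq0}$, for a large disc $D$. The
integrals
$$
I(w,m)=\int_\gamma w(m)\,e^{-t}dt,\qquad w\in\V,\quad m\in\sN,
$$
define an isomorphism $\V\to\Sol(E(\LL))$ over a dense open subset of $Y$.
\end{lemma}

\begin{proof}
By regularity $w(m)$ has polynomial growth in $t$. One has
$I(w,(\partial_t-1)m)=0$, and $I$ commutes with vector fields on $Y$. So we
obtain a morphism of local systems, and both have rank $n$ by \ref{exact}
and (\ref{okubo}).

Assume that $I(w,m)=0$ for all $m$. Fix $y$ and $m$, and put $g=w(m)$.
Using the sections $t^km$ one sees that all derivatives of
$G(\tau)=\int_\gamma g\,e^{-\tau t}dt$ vanish at $\tau=1$. Hence $G=0$, and
for $\re x\ll0$
$$
\int_\gamma\frac{g(t)e^{-t}}{t-x}\,dt
=e^{-x}\int_1^\infty G(\tau)e^{\tau x}d\tau=0.
$$
So this Cauchy integral is zero outside of $\gamma$. By the jump formula $g$
extends holomorphically to the inside, and it is single valued around
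infinity. As this holds for all $m$, we get $T_\infty w=w$, hence $w=0$.
\end{proof}

Near $p\in\bar Y$ each branch of $\Sigma$ has a Puiseux expansion
$t_i=\varphi_i(z)+b_i(z)$, with $\varphi_i\in\sP$ and with $b_i$ bounded. We
call $\varphi_i$ its polar part. Choose $B>1+\sup|b_i|$, and for each polar
part $\varphi$ let $D_\varphi$ be the disc of radius $B$ around $\varphi(z)$.
We call $\theta$ \emph{generic} for a finite subset of $\sP$ if, in this
direction, the leading terms of all non-zero differences have non-zero real
and imaginary parts. For $z$ small, in a small sector around a generic
direction, (\ref{split}) applies to the $D_\varphi$ with $v=1$. It gives a
flat decomposition $\V=\bigoplus L_\varphi$.

\begin{proposition}\label{filtration}
The exponential factors of $E(\LL)$ at $p$ are the polar parts $\varphi_i$,
counted $n_i$ times. For generic $\theta$ one has
$\sS^\varphi_\theta=\bigoplus_{\psi\geq_\theta\varphi}L_\psi$.
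\end{proposition}

\begin{proof}
Let $w\in L_\varphi$. Near a branch outside of $D_\varphi$ the section $w$ is
single valued, so it defines a morphism $\sN\to\sO(*\Sigma)$. Its image lies
in $\sO$, since a minimal extension has no quotient supported on $\Sigma$.
Hence we may replace $\gamma$ by the boundary of $D_\varphi+\R_{\geq0}$. For
$z$ in the sector these paths sweep out a simply connected semi-algebraic
set, and they stay at distance at least $1$ from $\Sigma_y$. By regularity
(\cite{De2}, II.4), $w(m)$ is bounded there by a power of
$|z|^{-1}(1+|t|)$. So $L_\varphi\subset\sS^\varphi_\theta$.

Let $q_1,\dots,q_n$ be the exponential factors, and let
$\psi_1,\dots,\psi_n$ be the polar parts, with $\varphi$ repeated
$\dim L_\varphi$ times. Take $\theta$ generic for all of them, and order both
lists increasingly. By \ref{DM}, i), the inclusions just shown give
$q_j\geq_\theta\psi_j$ for all $j$. The sum $\sum_j(q_j-\psi_j)$ does not
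depend on $\theta$, and it is $\geq_\theta0$ for all generic $\theta$. But the
real part of a non-zero leading term changes sign as $\theta$ runs through
$\R$. So the sum is zero, $q_j=\psi_j$ for all $j$, and the two filtrations
have the same dimensions.
\end{proof}

\section{Rigidity of the singular curve}\label{rigidity}

From now on $\LL$ is clean, and $E(\LL)$ is the generic fibre of a connection
$M$ on $Y$, of type $\Phi$ and of rank $n\leq r$. By (\ref{okubo}) the degree
of $\Sigma$ over $Y$ is at most $r$. By \ref{filtration} the polar parts of
its branches are zero at the points of $Y$, and they lie in $\Phi_s$ at
$s\in S$. In particular $\Sigma$ is finite over $Y$.

\begin{lemma}\label{tangent}
$\LL$ extends to a local system on $(Y\times\A^1)\setminus\Sigma$. Near each
$p\in Y$ the derivative $dt/dz$ is bounded on all branches of $\Sigma$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is finite over $Y$, the monodromy of $\LL$ around
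$\{p\}\times\A^1$ is the one of $\V=\Sol(M)$ around $p$, hence trivial.

Let $P$ be the intermediate extension of $\LL$, and let $i$ be the inclusion
of the line $z=0$. As $P$ is simple, the nearby and vanishing cycles for $z$
fit into an exact sequence of perverse sheaves
$$
0\to i^*P[-1]\to\psi_zP\to\phi_zP\to0.
$$
The last one is supported on the finite set $\Sigma_p$. For $z$ small and
$|t|$ large $P$ is a local system. So, by proper base change on a large
closed disc, $\psi_zP$ has the same cohomology as $j_*\LL_y[1]$ for $y$ close
to $p$. By (\ref{okubo}) the latter has Euler characteristic zero and no
global section, hence no cohomology. Artin's vanishing theorem gives
$H^1(\A^1,i^*P[-1])=0$. It follows that $H^0(\phi_zP)=0$, and $\phi_zP=0$.

The characteristic cycle of $P$ is effective, and it contains the conormal
variety of each component of $\Sigma$. Near the line $z=0$ it meets the graph
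of $dz$ in isolated points. By the index theorem \cite{Kas} the dimension of
$\phi_zP$ at a point is the corresponding intersection multiplicity. So over
$z=0$ the covector $dz$ does not lie in the conormal variety of $\Sigma$.
This says that no branch has a vertical tangent.
\end{proof}

\begin{proposition}\label{curves}
Up to translations $t\mapsto t+c$, the irreducible components of $\Sigma$
belong to a finite set of curves, depending only on $Y$, $\Phi$ and $r$.
\end{proposition}

\begin{proof}
A component has an equation $t^e+a_1t^{e-1}+\dots+a_e=0$, where $e\leq r$ and
where the $a_j\in\sO(Y)$ have poles of bounded order. Fix $e$ and a point
$y_0\in Y$, and translate so that $a_1(y_0)=0$. If infinitely many such
equations occur, their Zariski closure has a component $A$ of positive
dimension.

Replacing $A$ by a smooth variety, \'etale over a dense open subset, we find
a smooth projective family $C\to A$ of connected curves, the compactified
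normalizations of the curves given by the equations. It comes with a map
$y:C\to\bar Y$ and with the function $t$. We may assume that $y^{-1}(S)$
consists of disjoint sections, along each of which $z=x^N$ for a local fibre
coordinate $x$. The following conditions are closed, and they hold on a
Zariski dense set of fibres, hence on all of them:
\begin{enumerate}
\item[a)] $dt/dz_p$ is holomorphic at the points over each $p\in Y$;
\item[b)] the polar parts of $t$ over $s\in S$ lie in $\Phi_s$.
\end{enumerate}

Let $\xi$ be a local vector field on $A$, and let $\tilde\xi$ be its
meromorphic lifting to $C$ with $\tilde\xi y=0$. Near a point over $p\in Y$
choose a holomorphic lifting $\xi'$. Then
$$
\tilde\xi t=\xi't-\frac{dt}{dz}\,\xi'z,
$$
which is holomorphic by a). Over $S$ the field $\tilde\xi$ kills $x$, and by
b) the polar part of $t$ is locally constant on $A$. So $\tilde\xi t$ is
holomorphic there as well, and it is constant on each fibre. Its trace is
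$-\xi a_1$, which vanishes at $y_0$. Hence $\tilde\xi t=0$, and $\xi a_j=0$
for all $j$. This contradicts the choice of $A$.
\end{proof}

\section{$\Z$-structures and finiteness}\label{finite}

Hodge theory enters through the next lemma, which is the argument of
\cite{Fa} and \cite{De3}.

\begin{lemma}\label{traces}
Let $\Omega$ be a connected complex manifold with finitely generated
fundamental group. Consider the pullbacks to $\Omega$, under holomorphic
maps, of local systems of rank $\leq r$ which are integral of degree
$\leq d$. Their composition factors form a finite set of isomorphism classes.
\end{lemma}

\begin{proof}
Such a local system and all its conjugates underlie polarizable complex
variations of Hodge structures (\cite{De3}, 1.13). For fixed
$\gamma\in\pi_1(\Omega)$, the trace of $\gamma$ is bounded on all polarizable
complex variations of rank $\leq r$ on $\Omega$, by the distance decreasing
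property of period maps (\cite{De3}, \S1). So the trace is an algebraic
integer of degree $\leq d$ with bounded conjugates, and it takes finitely
many values. Finitely many traces determine the semisimplification of a
representation of rank $\leq r$ (\cite{De3}, \S2).
\end{proof}

\begin{lemma}\label{sub}
Let $M$ be of type $\Phi$, and let $\W\subset\Sol(M)$ be a sub local system.
Assume that for each $s\in S$ and $\varphi\in\Phi_s$ the dimension
$m_\varphi$ of ${\rm gr}^\varphi\W$, for the filtration induced by
$\sS_\theta$, is the same in all non-Stokes directions. Then $\W$ is the
system of solutions of a quotient connection of $M$.
\end{lemma}

\begin{proof}
Near $s$ let $w$ be a flat generator of $\det\W$, regarded as a multivalued
section of an exterior power of $M^\vee$. Since $\W$ is stable under the
monodromy, $\psi=\sum m_\varphi\varphi$ is single valued. So is
$z^\alpha e^\psi w$ for some $\alpha\in\C$. This section has at most
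exponential growth of finite order, and it has moderate growth outside of
arbitrarily small sectors around the Stokes directions. By the
Phragm\'en--Lindel\"of principle it is meromorphic. Hence the flat subbundle
$\W\otimes\sO$ of $M^\vee$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{hodge}]
If the theorems fail, \ref{reduce} gives a sequence of clean local systems
$\LL_k$, integral of degree $\leq d$, whose connections $M_k$ are of type
$\Phi$ and of rank $\leq r$, and have pairwise different semisimplifications.
By \ref{curves} we may assume that the singular curves are
$$
\Sigma_k=\bigcup_j\,(Z_j+c_{j,k}),\qquad c_{j,k}\in\C,
$$
for a fixed finite list of curves $Z_j$, possibly with repetitions. We may
also assume that each difference $c_{j,k}-c_{j',k}$ is either bounded, or
tends to infinity with a convergent argument. In the first case we say that
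$j$ and $j'$ belong to the same \emph{group}. In each group we choose one
index $j$, and we call $u=t-c_{j,k}$ the coordinate of the group. We make the
following choices, in this order and independently of $k$.

\begin{enumerate}
\item[1)] For $s\in S$ let $\Theta_s\subset\R$ be a set of generic directions
for $\Phi_s$, invariant and finite modulo $2\pi$, which meets each component
of the complement of the Stokes directions. Near $s$ the corresponding rays
should avoid the countably many points of $Y$ lying outside of one of the
open sets $U_k$.
\item[2)] Let $\delta$ be so small that, for $\theta\in\Theta_s$, the form
$\ell$ defines the same order $>_\theta$ on $\Phi_s$ as the real part does.
Excluding finitely many values of $\delta$, we have
$\ell(c_{j,k}-c_{j',k})\to\pm\infty$ for $j$ and $j'$ in different groups.
\item[3)] Choose $B$ such that near $S$ each branch satisfies
$|u-\varphi_i(z)|<B-1$, in the coordinate of its group. We write $D_\varphi$
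for the disc $|u-\varphi(z)|\leq B$.
\item[4)] Let $\epsilon$ be small, and put
$Y_\epsilon=Y\setminus\bigcup_s\{|z_s|\leq\epsilon/2\}$, where only the small
discs around the points $s$ are removed. We require that
$\Delta\subset Y_\epsilon$, and that the $D_\varphi$ for $\varphi\in\Phi_s$
are disjoint if $|z|\leq2\epsilon$. On the rays $z=\rho e^{i\theta}$ with
$\theta\in\Theta_s$ and $\rho\leq\epsilon$ we require that their horizontal
strips are disjoint, and that the intervals $\ell(D_\varphi)$ are disjoint
and ordered by $>_\theta$. Finally, for any two branches with
$\varphi_i>_\theta\varphi_{i'}$, the function
\begin{equation}\label{monotone}
\rho\mapsto\ell(t_i-t_{i'})\quad\text{is strictly decreasing on }
(0,\epsilon].
\end{equation}
This is possible, as its derivative does not involve the $c_{j,k}$.
\item[5)] Choose $R$ such that over $Y_\epsilon$ the curves of each group lie
in $|u|<R/2$. The same should hold for the discs $D_\varphi$ if
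$\epsilon/2\leq|z|\leq2\epsilon$.
\end{enumerate}

For $k$ large, the curves of all other groups lie in $|\ell(u)|>4R$ over
$Y_\epsilon$. Hence for each group $\LL_k$ restricts to a local system on the
fixed connected semi-algebraic open set
\begin{multline*}
\Omega=\big(Y_\epsilon\times\{R/2<|u|<2R\}\big)\ \cup\\
\bigcup_{s\in S}\Big\{\epsilon/2<|z_s|<2\epsilon,\ |u|<2R,\
u\notin\bigcup_{\varphi\in\Phi_s}D_\varphi\Big\}.
\end{multline*}
By \ref{traces} the composition factors of all these restrictions lie in a
finite set. We will show that they determine the semisimplification of $M_k$.
We fix a large $k$ and drop it from the notation.

Proposition \ref{filtration} describes the Stokes filtration only for values
of $z$ which are small in terms of the constants $c_j$. We first carry this
description out to $|z|=\epsilon$.

\begin{claim}\label{ray}
Let $\theta\in\Theta_s$ and $\varphi\in\Phi_s$, and put
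$J=\{i;\ \varphi_i\geq_\theta\varphi\}$. Continue
$\sS=\sS^\varphi_\theta$ flatly along the ray $z=\rho e^{i\theta}$. Then for
$0<\rho\leq\epsilon$ and for all $a$
$$
\dim(\sS\cap F^a_z)=\sum_{i\in J,\ \ell(t_i(z))\geq a}n_i.
$$
\end{claim}

For $\rho$ small, \ref{filtration} and (\ref{splitF}) show that $\sS$ is the
step of $F_z$ given by the indices in $J$, and the formula holds. Assume that
it holds for all $\rho<\rho_0$, where $\rho_0\leq\epsilon$. It suffices to
deduce it near $\rho_0$.

Applying (\ref{split}) to the single points $t_i$, we get a flat
decomposition $\V=\bigoplus L_i$ near $\rho_0$, which splits all the $F_z$.
Let $b$ be one of the values $\ell(t_i)$ at $\rho_0$, and let $K$ be the set
of indices with this value. For $\eta$ small and $\rho$ close to $\rho_0$ the
spaces $F^{b\pm\eta}$ do not depend on $\rho$, and
$F^{b-\eta}/F^{b+\eta}=\bigoplus_{i\in K}L_i$. Let $\bar\sS$ be the image of
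$\sS\cap F^{b-\eta}$ in this quotient. By (\ref{monotone}), for $\rho<\rho_0$
the values $\ell(t_i)$ with $i\in K\cap J$ are larger than those with
$i\in K\setminus J$. The formula for such $\rho$ therefore says that
$\bar\sS=\bigoplus_{i\in K\cap J}L_i$. These equalities, for all $b$, do not
involve $\rho$, and they imply the formula for all $\rho$ close to $\rho_0$.
This proves \ref{ray}.

\medskip
\noindent\emph{End of the proof.}
Fix a group and translate $t$ so that $t=u$. Over $U\cap Y_\epsilon$ no
branch meets the lines $\ell=\pm3R$. So $F^{\pm3R}$ are sub local systems of
$\V=\Sol(M)$ there, and they extend to $Y$. For the different groups, the
quotients
$$
\mathbb G=F^{-3R}/F^{3R}
$$
are the graded pieces of a filtration of $\Sol(M)$.

Let $D=\{|u|\leq R\}$, and let $\nu_D$ be the sum of the $n_i$ for the
branches of the group. The conjugacy class of $T_D$ is constant on
$Y_\epsilon$. Since $\LL$ is clean and $\Delta\subset Y_\epsilon$, it has
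$\nu_D$ eigenvalues different from $1$. On the other hand, for
$y\in U\cap Y_\epsilon$ the sections of $j_*\LL_y$ over $D$ lie in
$\Ker(1-T_D)$ and have codimension at most $\nu_D$. So they fill up
$\Ker(1-T_D)$. They define a sub local system of $\LL|_\Omega$, first over
$U$ and then by continuation on all of $\Omega$. Let $\bar\LL$ be the
quotient. It has rank $\nu_D$, and $1-T_D$ is invertible on it.

Evaluation at $u=-R$ defines a map from $F^{-3R}$ to the restriction of
$\bar\LL$ to $Y_\epsilon\times\{-R\}$, with kernel $F^{3R}$. By
(\ref{splitF}) the rank of $\mathbb G$ is $\nu_D$, hence
\begin{equation}\label{graded}
\mathbb G\simeq\bar\LL|_{Y_\epsilon\times\{-R\}}.
\end{equation}

Let $z=\epsilon e^{i\theta}$ with $\theta\in\Theta_s$. For $\varphi\in\Phi_s$
consider the loop in $\Omega$ which starts at $u=-R$, follows $\partial D$ to
the horizontal strip of $D_\varphi$, follows the strip, and goes around
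$D_\varphi$. Its monodromy $T_\varphi$ satisfies
$\rank(1-T_\varphi)\leq\sum_{t_i\in D_\varphi}n_i$, and in a suitable order
the product of the $T_\varphi$ is $T_D$. So \ref{linear} decomposes the fibre
of $\bar\LL$ into subspaces $L_\varphi(\bar\LL)$, of dimension
$\sum_{t_i\in D_\varphi}n_i$.

Choose $a\in(-3R,3R)$ such that the line $\ell=a$ separates the $D_\psi$ with
$\psi\geq_\theta\varphi$ from the others. The image of $F^a$ under
(\ref{graded}) is fixed by the $T_\psi$ with $\psi<_\theta\varphi$. Comparing
dimensions, it is $\bigoplus_{\psi\geq_\theta\varphi}L_\psi(\bar\LL)$. Among
the branches of our group, those with index in $J$ are exactly the ones with
$\ell(t_i)\geq a$. So \ref{ray} shows that the image of
$\sS^\varphi_\theta\cap F^{-3R}$ in $\mathbb G$ is the image of $F^a$. Thus
the filtration induced by $\sS_\theta$ is
\begin{equation}\label{induced}
\sS^\varphi_\theta\,\mathbb G=
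\bigoplus_{\psi\geq_\theta\varphi}L_\psi(\bar\LL).
\end{equation}

Now choose for each group a composition series of $\bar\LL$ on $\Omega$, and
use (\ref{graded}) to refine the filtration of $\Sol(M)$. By (\ref{induced})
and by the last part of \ref{linear}, the graded piece belonging to a
composition factor $\Lambda$ is
\begin{equation}\label{piece}
\Lambda|_{Y_\epsilon\times\{-R\}},\quad\text{with the filtrations}\quad
\bigoplus_{\psi\geq_\theta\varphi}L_\psi(\Lambda)\quad\text{for }
\theta\in\Theta_s.
\end{equation}
Here $\dim L_\varphi(\Lambda)$ is the rank of $1-T_\varphi$ on $\Lambda$. It
does not depend on $\theta$, because the loops around $D_\varphi$ for
different $\theta$ are freely homotopic in $\Omega$. So each step of the
refined filtration satisfies the assumption of \ref{sub}, and it comes from a
filtration of $M$ by subconnections.

By \ref{DM} each graded connection is determined by the data (\ref{piece}).
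These only depend on the isomorphism class of $\Lambda$ and on the choices
1)--5), and $\Lambda$ lies in a finite set. So the semisimplifications of the
$M_k$ lie in a finite set, a contradiction.
\end{proof}

\section{Examples and open cases}\label{examples}

Over a finite field it suffices to bound the ramification. Over $\C$ one has
to fix the exponential factors and not just their orders, as the connections
with solution $e^{-cy}$ on $\A^1$ show. The next example shows that the
integrality of the Stokes matrices does not give finiteness by itself.

\begin{example}
Let $Y=\A^1$ and $\Phi_\infty=\{\pm y^{5/2}\}$. There are five Stokes rays. A
connection of rank two and of type $\Phi$ has one line of decaying solutions
in each of the five sectors between them. By the irregular Riemann--Hilbert
correspondence (\cite{Ma}, Chapter IV), these connections correspond to the
cycles of five lines in $\C^2$ with distinct neighbours, up to
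${\rm GL}_2(\C)$. For $m\in\Z$ take the lines spanned by
$$
(1,0),\quad(0,1),\quad(1,1),\quad(1,0),\quad(m,1).
$$
Any two neighbours form a basis of $\Z^2$, so the Stokes matrices are
integral. The connections are irreducible, since $y^{5/2}$ is ramified. They
have trivial monodromy and are pairwise non-isomorphic. By \ref{main} only
finitely many of them are exponential Gauss--Manin connections.
\end{example}

Deligne's theorem also covers $\Q$-local systems of rank $r$ which are direct
summands of variations of arbitrarily large rank. Theorem \ref{hodge} gives
the analogue for pieces which are cut out on $Y\times\A^1$. We do not know
whether it holds for all subconnections with rational Stokes data.

For local systems with $\Q$-anisotropic monodromy, Engel and Tayou \cite{ET}
made Deligne's theorem uniform when the base varies. The irregular
counterpart would be finiteness up to the action of braids when $\Phi$
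varies. For $Y=\C^*$ and exponential factors $u_1y,\dots,u_ny$ at infinity,
this is the setting of \cite{CV}. Our proof does not reach it, since the set
$\Omega$ degenerates when two exponential factors come together.

\end{document}
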